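\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Mod}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\MD}{\Mod_{\mathrm{Dol}}}
\newcommand{\MB}{\Mod_{\mathrm{B}}}
\newcommand{\tMB}{\widetilde{\Mod}_{\mathrm{B}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}

\title[Strict commutativity in the Geometric P=W conjecture]{Strict commutativity in the Geometric P=W conjecture via toric charts at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

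\begin{document}

\begin{abstract}
We construct compactifications of the Betti moduli space for which the Geometric P=W square commutes at infinity without any homotopy, and the Hitchin fibers become the tori around the boundary strata. This holds over the whole circle at infinity in all Painlev\'e cases. It holds over any compact set of regular directions for all reductive groups on closed curves, and for parabolic Higgs bundles of any rank. For $\GL_r$ in genus at least four we show that no compactification has this property at a singular direction.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec:intro}

This paper concerns the behavior at infinity of the non-abelian Hodge correspondence for three families of moduli spaces.
\begin{enumerate}
\item[(a)] The Painlev\'e cases $I$, $II$, $III(D6)$, $III(D7)$, $III(D8)$, $IV$, $V_{\deg}$, $V$, $VI$, with generic parameters, as in~\cite{NS}.
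\item[(b)] $G$-Higgs bundles on a closed curve $C$ of genus at least two, for any connected complex reductive group $G$. We fix the topological type of a flat $G$-bundle.
\item[(c)] Parabolic Higgs bundles of any rank and of parabolic degree zero on a marked curve $C$. The flag types are arbitrary, the weights are generic, and the residues act on the graded pieces by arbitrary fixed scalars. The corresponding local monodromies are semisimple with generic eigenvalues.
\end{enumerate}
In each case the Betti space $\MB$ is an irreducible affine variety, whose dimension $n=2d$ we assume to be positive. Non-abelian Hodge theory~\cite{Sim1,Sim2,BB} provides a homeomorphism
$$
 \psi:\MD\to\MB
$$
from the Dolbeault space.

We write $h:\MD\to B$ for the Hitchin map, replaced by its Stein factorization if necessary. It is proper. The base has a compactification $\overline B=B\sqcup S$ by a space $S$ of directions. The \emph{regular} directions, along which the fibers do not approach the discriminant, form a dense open subset $S^\circ\subset S$. Precise definitions are given in Section~\ref{sec:structure}. In case (b) we have $S=(B\setminus\{0\})/\R_{>0}$, and for $G=\GL_r$ every smooth spectral curve defines a regular direction. If $n=2$, then $S^\circ=S$ is a circle. Near a regular direction $\MD$ has action-angle coordinates
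$$
 (y,\vartheta)\in\R^n\times(\R/2\pi\Z)^n .
$$
For $\GL_r$ the $y_j$ are real parts of periods of the spectral curve.

Let $\MB'\to\MB$ be a resolution which is an isomorphism over the smooth locus; it is needed only in case (b). We view $h$ as a map on $\MB'$ by means of $\psi$. By a \emph{compactification} we mean a smooth proper algebraic space $\tMB\supset\MB'$ whose boundary $D=\bigcup D_j$ is a simple normal crossing divisor. Let $\N$ be the dual complex of $D$. Choose continuous functions $\ell_j\geq0$ on $\MB'$, supported in small tubular neighborhoods of the $D_j$, such that $\ell_j=-\log|z_j|+O(1)$ for local equations $z_j$ of $D_j$. The partition of unity $\ell_j/\sum_i\ell_i$ defines Simpson's map $\phi$ from a neighborhood of infinity to $|\N|$. Its limits along divergent sequences do not depend on the choice of the $\ell_j$.

We say that the square
$$
 \xymatrix{\MD\ar@{-->}[d]_{h}\ar[r]^{\psi}&\MB\ar@{-->}[d]^{\phi}\\ S\ar@{-->}[r]^{\iota}&|\N|}
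$$
\emph{commutes strictly} over an open set $U\subset S$ if there is an open embedding $\iota:U\to|\N|$ such that, for every $s\in U$ and every divergent sequence $m_k$ in $\MB'$,
\begin{equation}\label{eq:strict}
 h(m_k)\to s\quad\Longleftrightarrow\quad\phi(m_k)\to\iota(s).
\end{equation}

\begin{theorem}\label{thm:main}
In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)}, let $S_0\subset S^\circ$ be compact. Then there are a compactification $\tMB$ and an open set $U$ with $S_0\subset U\subset S^\circ$ such that the following hold.
\begin{enumerate}
\item[(i)] The square commutes strictly over $U$.
\item[(ii)] For $s\in U$, the open stratum of $D$ corresponding to $\iota(s)$ is an algebraic torus. It lies in a holomorphic coordinate chart which contains $\psi(h^{-1}(b))$ for all $b\in B$ near $s$, in which $D=\{x_1\cdots x_n=0\}$, and in which
$$
 x_j\circ\psi=\exp\big(-y_j-i\vartheta_j+O(|y|^{-N})\big)\qquad\text{for every }N .
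$$
The estimate holds with all derivatives in $(y,\vartheta)$.
\end{enumerate}
If $n=2$, in particular in all Painlev\'e cases, we may take $U=S$. Then $\tMB$ is projective, $D$ is a cycle of rational curves, and $\iota$ is a homeomorphism onto $|\N|$.
\end{theorem}

One would like to take $U=S$ in all dimensions. This is impossible, and in general $S^\circ$ cannot be enlarged by a single point.

\begin{theorem}\label{thm:sharp}
In case {\rm(b)}, let $G=\GL_r$ with $r\geq2$ and let $C$ have genus at least four. If for some compactification the square commutes strictly over $U$, then every direction in $U$ has a smooth spectral curve.
\end{theorem}

For a compactification given in advance we still obtain the following.

\begin{cor}\label{cor:any}
In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)}, let $\tMB$ be any projective compactification. Let $s\in S^\circ$ be a direction whose $y$-coordinates are linearly independent over $\Q$. As $b\to s$, the fiber $\psi(h^{-1}(b))$ converges to a point where $n$ components $\{z_j=0\}$ of $D$ meet. For $b$ near $s$ it is smoothly isotopic in $\MB'$ to the torus $\{|z_1|=\dots=|z_n|=\varepsilon\}$.
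\end{cor}

Commutativity of the square up to homotopy is the Geometric $P=W$ conjecture of Katzarkov, Noll, Pandit and Simpson~\cite{KNPS,Sim3}. N\'emethi and Szab\'o~\cite[Theorem~1]{NS} proved it in the Painlev\'e cases by plumbing calculus, and observed that the two boundary torus bundles are isomorphic. Their theorem follows from Theorem~\ref{thm:main}, because uniformly close maps to a circle are homotopic and the homotopy statement is independent of the compactification. Part (ii) shows in addition that $\psi$ itself identifies the two torus fibrations in the limit. Mauri, Mazzon and Stevenson~\cite{MMS} proved the conjecture in rank one and in genus one. Recently Huang and Su~\cite{HS1,HS2,HS3} proved it, in a corrected form, for all reductive groups on closed and tamely punctured curves.

The work closest to ours is~\cite{HS3}. For $\GL_r$ and $\SL_r$ on closed curves, it shows that suitable traces form coordinates with the growth predicted by the periods near every smooth \emph{cyclic} spectral curve; in rank two this covers all smooth spectral curves. It then compares the fibers with the tori at a boundary crossing over a small ball of directions. Theorem~\ref{thm:main} treats all regular directions, all groups, punctures, and the irregular Painlev\'e cases. It also produces one compactification for the whole of $S_0$, with commutativity on simplices of all dimensions. Coordinates as in (ii) were predicted by Gaiotto, Moore and Neitzke~\cite{GMN}, and their relation to the boundary of $\MB$ belongs to the picture of Kontsevich and Soibelman~\cite{KS}. The comparison of tori in Corollary~\ref{cor:any} was suggested by Harder~\cite{Har}, following Auroux~\cite{Aur}.

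Our approach uses neither a plumbing description nor a WKB expansion. We show that a Lipschitz bound for $h$ forces the hyperk\"ahler metric to be almost invariant under translations of the fibers. For this we adapt the estimates for collapsing Calabi--Yau metrics of~\cite{Tos,GTZ,HT,DJZ}. Semi-flat asymptotics of Hitchin metrics were previously obtained by gauge-theoretic methods in several cases; see~\cite{MSWW,Fre,Mo2,CL}. We then correct $y+i\vartheta$ to holomorphic coordinates and use them to attach pieces of toric varieties to $\MB$.

Two questions are left aside. We make no claim about projectivity in Theorem~\ref{thm:main} when $n>2$. The proof applies to any irregular Hitchin system satisfying Lemma~\ref{lem:structure} below, but among irregular systems we verify that lemma only in the Painlev\'e cases.

\section{Structure of the spaces}\label{sec:structure}

We identify $\MD$ with $\MB$ by $\psi$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to uniform constants.

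\subsection{The torus fibration}\label{subsec:torus}

The stable Higgs bundles with only central automorphisms form a hyperk\"ahler manifold for the $L^2$ metric $g$; see~\cite{Hit1,Fuj,BB}, and Subsection~\ref{subsec:painleve} for twisted poles. The length of a tangent vector bounds the $L^2$ norm of the Higgs field component $\dot\theta$ of its harmonic representative. Let $I$ and $J$ be the Dolbeault and Betti complex structures, with holomorphic symplectic forms
$$
 \Omega_I=\omega_J+i\omega_K,\qquad\Omega_J=\omega_K+i\omega_I .
$$
Let $B^\circ$ be the set of smooth points of $B$ whose fibers lie in this manifold and along which $h$ is a submersion. These fibers are connected and Lagrangian for $\Omega_I$.

For a real covector $\alpha$ on $B^\circ$ define $V_\alpha$ by $\omega_K(V_\alpha,\cdot)=h^*\alpha$. This vector field is tangent to the fiber, and $|V_\alpha|_g=|h^*\alpha|_g$. We work over a simply connected open subset of $B^\circ$. The holomorphic Arnold--Liouville theorem gives an $n$-dimensional real space of exact forms $dy$ such that the fields $V_{dy}$ generate a free $I$-holomorphic action of a compact torus, whose orbits are the fibers.

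Let $\bar\omega$ be the average of $\omega_I$ under this action. It is a K\"ahler form. By Cartan's formula the $1$-forms $\bar\omega(V_{dy},\cdot)$ are closed and the nondegenerate pairing $\bar\omega(V_{dy},V_{dy'})$ is constant. We can therefore choose a basis $dy_1,\dots,dy_n$ such that
\begin{equation}\label{eq:angles}
 d\vartheta_j=\bar\omega(V_j,\cdot),\qquad V_j=V_{dy_j},
\end{equation}
defines a map $\vartheta$ which identifies each fiber with $(\R/2\pi\Z)^n$. The map $y+i\vartheta$ is unique up to $\GL_n(\Z)$ and additive constants. The $V_j$ are constant linear combinations of the $\partial/\partial\vartheta_k$.

Define a metric $g_B$ on $B^\circ$ by $|\alpha|_B^2=\bar\omega(V_\alpha,IV_\alpha)$, which is the fiber average of $|h^*\alpha|^2_g$. Since $V_{\alpha\circ I}=IV_\alpha$, this metric is Hermitian and its K\"ahler form has constant coefficients in the coordinates $y$.

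When the fibers are Jacobians of spectral curves $\Sigma$ with tautological form $\lambda$, the forms $dy$ are the differentials of the functions
\begin{equation}\label{eq:periods}
 \Re Z_\gamma,\qquad Z_\gamma=\int_\gamma\lambda,\qquad\gamma\in H_1(\Sigma,\R);
\end{equation}
see~\cite{Hit2,GMN}. Indeed, the torus acts by twisting the spectral line bundle by flat unitary connections $d+i\beta$. The contraction of $\omega_K$ with the corresponding vector field is a real multiple of $\Re\int_\Sigma\beta\wedge\dot\lambda$.

For an open convex cone $\Lambda\subset\R^n$ put $\Lambda_R=\{y\in\Lambda:|y|>R\}$. Throughout we write $t=|y|$.

\begin{lem}\label{lem:structure}
Every $s\in S^\circ$ has an open neighborhood $\mathcal V\subset B^\circ\cup S^\circ$ in $\overline B$ with the following properties.
\begin{enumerate}
\item The map $y$ extends to a homeomorphism from $\mathcal V$ onto the union of some $\Lambda_R$ and the directions of $\Lambda$, in the radial compactification of $\R^n$.
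\item Over $\mathcal V\cap B$ we have $|h^*\alpha|_g\lesssim|\alpha|_B$ and $t^{-1/2}|dy|^2\leq g_B\leq t^{1/2}|dy|^2$. Every point is the center of a holomorphic coordinate ball $\{|z|<1\}\subset B^\circ$ on which $g_B\asymp t\,|dz|^2$.
\item Every regular function $f$ on $\MB$ satisfies $|f|\leq e^{O(t)}$ over $\mathcal V\cap B$.
\end{enumerate}
\end{lem}

We call $\mathcal V\cap B\cong\Lambda_R$ a \emph{sector}. A \emph{smaller sector} is a set $\Lambda'_{R'}$ with $\overline{\Lambda'}\setminus\{0\}\subset\Lambda$ and $R'$ sufficiently large.

The next two subsections define $\overline B$ and $S^\circ$ and prove the lemma. For (1) it is enough to find functions $y^0$ which have the stated property and satisfy $dy=(1+o(1))\,dy^0$. Indeed, then $y=y^0+o(|y^0|)$, and $y-y^0$ is a contraction as a function of $y^0$ on far convex subsets of the sector.

We will use Simpson's main estimate in the form given in~\cite[Section~2]{Mo1}. Consider a harmonic bundle on the unit disk, with unitary connection $\nabla$ and Higgs field $\theta=\Theta\,d\zeta$. On the disk of radius $1/2$ the following hold.
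\begin{enumerate}
\item[(E1)] If the eigenvalues of $\Theta$ are bounded by $L\geq1$, then $|\Theta|\lesssim L$.
\item[(E2)] If the rank is two and the eigenvalues are $\pm\mu$, with $|\mu|\asymp L$ and $L$ large, then $\Pi=\Theta/\mu$ satisfies $|\Pi-\Pi^\dagger|+|\nabla\Pi|\lesssim e^{-cL}$.
\end{enumerate}
The associated flat connection is $\nabla+\theta+\theta^\dagger$, so parallel transport along a path has norm at most $\exp\int|\theta+\theta^\dagger|$. For a general group we apply these facts in a faithful representation.

\subsection{Closed and tamely punctured curves}

Multiply the prescribed residues by a parameter $\epsilon\in\C$. This gives a family $\mathfrak M\to\C$ with $\mathfrak M_1=\MD$; in case (b) it is the constant family. In case (c) it is smooth with symplectic fibers~\cite{LM}. Scaling the Higgs field defines a $\C^*$-action for which $\epsilon$ and $\Omega_I$ have weight one. Let $H$ be the tuple of invariant polynomials of $\theta$. The map $(\epsilon,H)$ is proper, and $H$ is a completely integrable system on each $\mathfrak M_\epsilon$; see~\cite{Hit2,Fal,Yok,LM}.

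The Stein factorization $\mathfrak B$ of $(\epsilon,H)$ is an affine cone with $\mathfrak B_1=B$. Let $\overline B$ be the quotient by $\R_{>0}$ of the subset $\{\epsilon\in\R_{\geq0}\}$ of $\mathfrak B$ minus its vertex. Thus $S$ is the link of $\mathfrak B_0$. We call $b_0\in\mathfrak B_0$ \emph{regular} if its fiber consists of stable objects with only central automorphisms, and $H|_{\mathfrak M_0}$ has rank $d$ along it. This is a dense open condition (see~\cite{Fal} for case (b)), and it defines $S^\circ$.

Let $b_0$ be regular. By the constant rank theorem $\mathfrak B$ is smooth near $b_0$, with coordinates $(\epsilon,z)$, where $z$ consists of $d$ homogeneous components of $H$. Moreover $\mathfrak M\to\mathfrak B$ is a smooth torus fibration there. Hence the forms $dy_j$ extend smoothly to $\epsilon=0$ as a frame of relative closed $1$-forms of weight one. On $\mathfrak B_0$ they have homogeneous primitives $y^0_j$, which we extend to smooth functions of weight one for $\epsilon\geq0$. The map $(\epsilon,y^0)$ identifies an invariant neighborhood of $b_0$ with an open cone in $\R_{\geq0}\times\R^n$. On $\epsilon=1$ homogeneity gives $dy=(1+O(1/|y^0|))\,dy^0$. This proves (1).

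Near a point where $t=t_0$ is large, scale by $t_0^{-1}$ and use the coordinates $z$. Then $|dy|\asymp t_0|dz|$. Since the K\"ahler form of $g_B$ is constant in $y$, we get $g_B\asymp|dy|^2\asymp t_0^2|dz|^2$. By (E1), $|\theta|\lesssim t_0$ on each compact subset of the punctured curve. On a fixed disk, the variation of an invariant polynomial of degree $k$ therefore has $L^2$ norm $\lesssim t_0^{k-1}\|\dot\theta\|_{L^2}$. This variation lies in a finite-dimensional space of holomorphic sections, so $|\dot z|\lesssim t_0^{-1}\|\dot\theta\|_{L^2}$. This proves (2). Finally, the holonomies along fixed generators of the fundamental group have norm $e^{O(t)}$, which proves (3).

\subsection{The irregular Painlev\'e cases}\label{subsec:painleve}

Case $VI$ is covered by (c). In the other cases we normalize $\theta$ to be traceless. Then $B=\C$, with coordinate $u$, and
$$
 q_u=-\det\theta=(u+p(\zeta))\,e(\zeta)\,d\zeta^2 .
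$$
Here $p$ is a fixed rational function. It has a pole of order $k$ at $\infty$, a pole of order $k'$ at $0$ in the cases $III$, and otherwise at most simple poles at the poles of $e$. The data are listed in Table~\ref{table}; compare~\cite{PS,CL}. Define $j$ by $e\sim\zeta^{-j}$ at $\infty$, and put
$$
 \kappa=\frac12+\frac{2-j}{2k},\qquad L=|u|^\kappa .
$$

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|}
\hline
Case & $e$ & $k$ & $k'$\\
\hline\hline
$I$, $II$ & $1$ & $3$, $4$ & \\
\hline
$IV$ & $\zeta^{-1}$ & $3$ & \\
\hline
$V_{\deg}$, $V$ & $\zeta^{-1}(\zeta-1)^{-1}$ & $1$, $2$ & \\
\hline
$III(D6)$, $III(D7)$, $III(D8)$ & $\zeta^{-2}$ & $2$, $2$, $1$ & $2$, $1$, $1$\\
\hline
\end{tabular}
\smallskip
\caption{The quadratic differentials in the irregular Painlev\'e cases}\label{table}
\end{table}

The metric is constructed in~\cite{BB} for untwisted poles. If a pole is twisted, we pull back by the double cover branched at $0$ and $\infty$. For large $u$ the pullbacks have irreducible spectral curves, hence are stable. A stable invariant object has an equivariant structure, unique up to sign. Thus $\MD$ is locally the fixed locus of the deck involution on an untwisted moduli space. The involution preserves $g,I,J,K$, so the $L^2$ metric on $\MD$ is hyperk\"ahler for large $u$.

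\smallskip\noindent\emph{Properties {\rm(1)} and {\rm(2)} for $j\leq1$.}
The substitution $\zeta=u^{1/k}\xi$ shows that $dZ_\gamma/du=u^{\kappa-1}(c_\gamma+o(1))$, where the $c_\gamma$ are the periods of a nonzero holomorphic form on an elliptic curve $\eta^2=\xi^j(1+c\,\xi^k)$. We let $\overline B$ be the radial compactification of $\C$ and put $a=u^\kappa$. Then (1) holds with $y^0$ a real linear function of $a$. Also $t\asymp L$ and $g_B\asymp|da|^2\asymp|dy|^2$. On a fixed disk of the $\xi$-plane we have $|\theta|\lesssim L$ and $|\dot q_u|\asymp L^2|\dot u/u|$. Since $\dot q_u=\tr(\theta\dot\theta)$, we get $|\dot a|\lesssim\|\dot\theta\|_{L^2}$, and (2) follows.

\smallskip\noindent\emph{Properties {\rm(1)} and {\rm(2)} for $j=2$.}
The period over the circle $|\zeta|=2$ is $Z_1=2\pi ia$, where $a=\sqrt u\,(1+O(1/u))$ and $a^{-2}$ is a coordinate at $\infty$. The fiber at infinity has type $I_\nu^*$ with $\nu\geq1$; see~\cite[Table~1]{NS}. The lift of this circle is invariant up to sign under the monodromy. So for a second period, $dZ_2/dZ_1$ is a nonzero imaginary multiple of $\log a$ plus a holomorphic function of $a^{-2}$. After a real affine change of coordinates, which does not affect the lemma,
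$$
 y=\big(\Im a,\ \Re(a\log a+a\,\varphi(a^{-2}))\big)
$$
with $\varphi$ holomorphic at $0$. For bounded $\arg a$ this gives
\begin{equation}\label{eq:logcase}
\begin{gathered}
 t\asymp|a|+|\Re a|\log|a|,\qquad g_B\asymp\log|a|\,|da|^2,\\
 |da|\lesssim|dy|\lesssim\log|a|\,|da| .
\end{gathered}
\end{equation}
Continuation around infinity acts linearly on $y$, so the Euler field $\sum y_i\,\partial/\partial y_i$ is well defined. It is given by $\dot a=a(1+O(1/\log|a|))$, so its trajectories from a large circle foliate a neighborhood of infinity. We obtain $\overline B$ by adding an end point to each trajectory, and then (1) is clear.

Fix a large $R_0$. The \emph{neck} is the annulus $R_0<|\zeta|<|u|^{1/k}/R_0$, with inner radius $R_0|u|^{-1/k'}$ instead in the cases $III$. There
\begin{equation}\label{eq:neck}
 \sqrt{q_u}=\sqrt u\,(1+\varepsilon(\zeta))\frac{d\zeta}{\zeta},\qquad|\varepsilon|\leq\frac12,\qquad\int|\varepsilon|\,d\log|\zeta|=O(1),
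\end{equation}
where the integral is taken along a radial segment. For the metric $|d\zeta/\zeta|$ the neck has area $\asymp\log L$, and on it $|\theta|\lesssim L$. Integrating $|\dot q_u|^2\lesssim|\theta|^2|\dot\theta|^2$ gives $|\dot a|^2\log L\lesssim\|\dot\theta\|_{L^2}^2$. Together with~\eqref{eq:logcase} this proves (2). In all Painlev\'e cases we have $S^\circ=S$.

\smallskip\noindent\emph{Property {\rm(3)}.}
Near an irregular pole put $\xi=\zeta|u|^{-1/k}$, or $\xi=\zeta^{-1}|u|^{-1/k'}$ at $0$. Uniformly in $u$, we have $q_u=L^2(1+O(1/\xi))\,dw^2$, where $w$ is a constant times a positive power of $\xi$. Each direction in which $w$ is real carries a line of decaying flat sections. The Betti data are equivalent to the local system together with these lines, consecutive lines being distinct~\cite{PS}. We first bound from below the angle between two consecutive lines.

Join their two directions by a line $\Im w=\pm R_1$, with $R_1$ large and fixed, and parametrize it by $\tau=\Re w$. By (E1) and (E2), the Hermitian endomorphism $A=(\theta+\theta^\dagger)(\partial_\tau)$ satisfies $|Av|\asymp L|v|$ and $|\nabla A|\lesssim L$. For a flat section $v$ and large $L$,
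$$
 \frac{d}{d\tau}\langle Av,v\rangle=\langle(\nabla_\tau A)v,v\rangle-2|Av|^2\leq-cL^2|v|^2 .
$$
Moreover $|v(\tau)|\geq e^{-O(L|\tau|)}|v(0)|$. If $v$ decays as $\tau\to+\infty$, integration gives $\langle Av,v\rangle\geq c'L|v|^2$ at $\tau=0$. If $v$ decays as $\tau\to-\infty$, it gives $\langle Av,v\rangle\leq-c'L|v|^2$. As $|A|\lesssim L$, the angle between the two lines at $\tau=0$ is bounded below.

The points $\tau=0$ lie on a fixed circle $|\xi|=\mathrm{const}$ around the pole. Form a connected graph from these circles, from fixed loops around $0$ and $1$ in the cases $V$ and $V_{\deg}$, and from a radial segment crossing the neck if $j=2$. Outside the neck, parallel transport along the graph has norm $e^{O(L)}$ by (E1). By (E2) and~\eqref{eq:neck}, transport across the neck has norm at most
$$
 \exp O\big(L+|\Re\sqrt u|\log L\big)=e^{O(t)} .
$$
In bases formed by unit vectors of consecutive lines, all monodromy, Stokes and link matrices and their inverses are therefore $e^{O(t)}$. This proves (3) and completes the proof of Lemma~\ref{lem:structure}.

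\section{Averaging along the fibers}\label{sec:average}

We say that a tensor over a sector is $O(t^{-\infty})$ if, over every smaller sector, its coefficients in the coordinates $(y,\vartheta)$ and all their derivatives decay faster than any power of $t$. Let $J_0$ be the complex structure in which the functions $y_j+i\vartheta_j$ are holomorphic.

\begin{lem}\label{lem:average}
Over a sector, $\omega_I-\bar\omega=O(t^{-\infty})$ and $J-J_0=O(t^{-\infty})$.
\end{lem}

\begin{proof}
The forms $\Omega_J(V_j,\cdot)=dy_j+i\,\omega_I(V_j,\cdot)$ have type $(1,0)$ for $J$. By~\eqref{eq:angles}, the second assertion therefore follows from the first. In the rest of the proof we use the complex structure $I$ and write $\omega=\omega_I$.

Take a ball as in Lemma~\ref{lem:structure}(2), centered at a point of a smaller sector where $t=t_0$. Its $y$-diameter is $\lesssim t_0^{3/4}$, so it lies in the sector. Divide $g$ and the symplectic forms by $t_0$. Then $g_B\asymp|dz|^2$, and the fibers have $\bar\omega$-diameter $\lesssim\delta=t_0^{-1/4}$. All constants below are independent of the ball.

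\smallskip\noindent\emph{A potential.}
Let $f$ be the function with fiberwise mean zero such that $\eta=\omega-\bar\omega-i\partial\bar\partial f$ vanishes on each fiber. The form $\eta$ is closed, of type $(1,1)$, and has average zero. Its contraction with the holomorphic field $V_j^{1,0}$ is $\bar\partial$-closed and of the form $\sum c_k\,d\bar z_k$. The $c_k$ are thus holomorphic along the fibers, hence constant on them, hence zero. So $\eta$ is invariant, and therefore $\eta=0$:
$$
 \omega=\bar\omega+i\partial\bar\partial f .
$$
The bound $|h^*\alpha|_g\lesssim|\alpha|_B$ says that $\omega\lesssim\bar\omega$ on each fiber. The flat fiberwise Laplacian of $f$ is therefore bounded. The gradient estimate on unit balls in the universal cover of the fiber gives $\osc f\lesssim\delta(\osc f+1)$. Hence $|f|\lesssim1$.

\smallskip\noindent\emph{A reference metric.}
The leaves $\vartheta=\mathrm{const}$ are $\bar\omega$-orthogonal to the fibers, so they are holomorphic sections. Let $\omega_{\mathrm{fl}}$ be the constant combination of the $d\vartheta_j\wedge d\vartheta_k$ which agrees with $\bar\omega$ on the fibers. It is a closed $(1,1)$-form with $0\leq\omega_{\mathrm{fl}}\leq\bar\omega$. Put $\omega_0=\omega_{\mathrm{fl}}+i\partial\bar\partial|z|^2$.

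Starting from any leaf, the holomorphic Hamiltonian flows of $z_1,\dots,z_d$ define coordinates $(z,w)$ on the universal cover. In them $\Omega_I^d$ is a fixed multiple of $dz\wedge dw$, and the metric $\bar\omega$ on the fibers is $\asymp|dw|^2$. Let $v$ be the affine function of $\vartheta$ which equals $w$ over $z=0$. Then $w=E(z)v$, where $E(z)$ is a real linear map depending holomorphically on $z$.

The fibers are polarized by a constant real symplectic form, so they define a holomorphic map from the ball to Siegel's half-space. By the Schwarz lemma, their flat metrics are uniformly equivalent as quadratic forms in $v$ for $|z|\leq7/8$. Thus $E^{\pm1}$ is bounded there, and all its derivatives are bounded for $|z|\leq3/4$. Consequently $\omega_0$ is uniformly equivalent to the Euclidean metric on $\{|z|\leq3/4,\ |w|\leq1\}$, with all derivatives bounded. Since the leaf is arbitrary, $\omega_0$ has bounded curvature over $|z|\leq3/4$.

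\smallskip\noindent\emph{Comparison of $\omega$ and $\omega_0$.}
We follow the maximum principle argument of~\cite{Tos}. Put $Q=\tr_\omega\omega_0$ and $\Delta=\tr_\omega i\partial\bar\partial$. As $\omega$ is Ricci-flat, the Chern--Lu inequality gives $\Delta\log Q\geq-c_1Q$. As $|dz|_g\lesssim1$, we also have
$$
 \Delta f=n-\tr_\omega\bar\omega\leq n-\tr_\omega\omega_{\mathrm{fl}}\leq c_2-Q .
$$
For the same reason $\chi=(3/4)^2-|z|^2$ satisfies $\Delta\log\chi\geq-c_3\chi^{-2}$. At a maximum of $\log Q-(c_1+1)f+2\log\chi$ we obtain
$$
 0\geq Q-(c_1+1)c_2-2c_3\chi^{-2}.
$$
Since $f$ is bounded, $\chi^2Q\lesssim1$ everywhere. So $\omega\gtrsim\omega_0$ over $|z|\leq1/2$. The determinant of $\omega$ in the coordinates $(z,w)$ is a fixed constant, because $\omega^n$ is a fixed multiple of $\Omega_I^d\wedge\bar\Omega_I^d$. Hence $\omega\asymp\omega_0$ there.

\smallskip\noindent\emph{Decay.}
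A Ricci-flat K\"ahler metric on a ball which is uniformly equivalent to the Euclidean metric has all derivatives uniformly bounded on a smaller ball. This is the local form of Calabi's estimate; see~\cite{HT}. We apply it for every choice of leaf. It follows that all derivatives of the coefficients of $\omega$ in the coordinates $(z,v)$ are bounded for $|z|\leq1/4$.

A function of mean zero on a flat torus of diameter $\lesssim\delta$ is $\lesssim\delta$ times the supremum of its gradient. The derivatives of the coefficients of $\omega-\bar\omega$ all have mean zero on the fibers. Iterating the inequality, we see that they are $O(\delta^N)$ for every $N$.

Finally, $\partial y/\partial z$ is determined by $E(z)$ up to a constant matrix. By Lemma~\ref{lem:structure}(2), this matrix, the matrix $\partial\vartheta/\partial v$, and their inverses are bounded by powers of $t_0$. For each order of derivative, returning to $(y,\vartheta)$ and undoing the scaling therefore costs only a fixed power of $t_0$.
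\end{proof}

\section{Toric charts at infinity of the Betti space}\label{sec:charts}

Put $\T(\Lambda_R)=\{x\in(\C^*)^n:-\log|x|\in\Lambda_R\}$. Suppose that $f=\sum c_mx^m$ is holomorphic and bounded on this set. By Cauchy's inequalities, $c_m=0$ unless $m$ lies in the dual cone $\Lambda^\vee$. On a smaller sector such $m$ satisfy $\langle m,y\rangle\geq c|m||y|$, so
\begin{equation}\label{eq:laurent}
 f=c_0+O(e^{-ct}).
\end{equation}

Let $\sigma$ be a rational polyhedral cone with $\sigma\setminus\{0\}\subset\Lambda$, and let $U_\sigma$ be its affine toric variety. Near a boundary point of $U_\sigma$, the vector $-\log|x|$ is large and at bounded distance from $\sigma$. Hence
\begin{equation}\label{eq:W}
 W_\sigma=\T(\Lambda_R)\cup\big(U_\sigma\setminus(\C^*)^n\big)
\end{equation}
is an open neighborhood of the whole toric boundary.

A \emph{toric chart} is a holomorphic open embedding $F:\T(\Lambda_R)\to\MB$, with image over a sector, such that
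$$
 (y+i\vartheta)\circ F=-\log x+O(t^{-\infty}).
$$
By the contraction principle, its image contains all Hitchin fibers over any smaller sector. We call $F$ \emph{algebraic} if its components are algebraic functions of $x$.

\begin{lem}\label{lem:chart}
Every $s\in S^\circ$ is a direction of the cone $\Lambda$ of an algebraic toric chart.
\end{lem}

\begin{proof}
After an integral change of basis and after shrinking the sector about $s$, we may assume that $y_j\asymp t$ for all $j$. Let $v$ be the unit vector in the direction $s$, and put
$$
 \rho_0=\sqrt{1+|y|^2},\qquad\rho=\rho_0-(1+\varepsilon)\langle v,y\rangle+R,\qquad\varphi=-\sum_j\log y_j .
$$
For $\varepsilon$ small and $R$ large, the convex set $\{\rho<0\}$ lies far out in a smaller sector, and it contains a sector about $s$. Let $\mathcal U$ be its preimage in $\MB$.

The Hessians of $\rho_0$, $\rho$ and $\varphi$ are $\gtrsim t^{-3}$, and their first and second derivatives are bounded. By Lemma~\ref{lem:average}, their Levi forms for $J$ are also $\gtrsim t^{-3}$ on $\mathcal U$ if $R$ is large. Thus $\rho_0-1/\rho$ is a strictly plurisubharmonic exhaustion, and $\mathcal U$ is Stein.

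The canonical bundle of $\mathcal U$ is trivialized by $\Omega_J^d$. The associated volume form is a constant multiple of $\omega_K^n$, hence of $dy\,d\vartheta$. H\"ormander's theorem~\cite[Chapter~VIII, \S6]{Dem} gives, for every $\bar\partial$-closed $(0,1)$-form $\beta$ and every $N\geq1$, a solution of $\bar\partial f=\beta$ with
$$
 \int_{\mathcal U}|f|^2e^{-N\varphi}\,dy\,d\vartheta\leq\int_{\mathcal U}|\beta|^2_{i\partial\bar\partial\varphi}\,e^{-N\varphi}\,dy\,d\vartheta ,
$$
provided that the right side is finite. We apply it to $\beta_j=(dy_j+i\,d\vartheta_j)^{0,1}$, which is $O(t^{-\infty})$. By interior elliptic estimates, the solution $f_j$ and all its derivatives are $O(t^{-N})$ over a sector about $s$, which may be chosen independent of $N$.

The functions $x_j=\exp(-y_j-i\vartheta_j+f_j)$ are holomorphic. The map $-\log x$ is $C^1$-close to $y+i\vartheta$. Over a smaller sector it is therefore an open embedding, and we can invert it on a set $\T(\Lambda_R)$ about $s$. The solutions for two values of $N$ differ by a holomorphic function tending to zero, which is exponentially small by~\eqref{eq:laurent}. So $f_j=O(t^{-\infty})$, and the inverse $F$ is a toric chart.

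It remains to make $F$ algebraic. Embed $\MB$ in $\C^l$ and fix generators $P_i$ of its ideal. Choose an $n$-dimensional cone $\sigma$ as in~\eqref{eq:W} with $s$ in its interior, and let $o\in U_\sigma$ be the fixed point. By Lemma~\ref{lem:structure}(3) there is a monomial $\mu$, regular on $U_\sigma$, such that $\mu F$ is bounded. So $\mu F$ is holomorphic at $o$. Its components solve the equations $\mu^{\deg P_i}P_i(\,\cdot\,/\mu)=0$.

By Artin's theorem~\cite[Theorem~1.10]{Art}, a solution of polynomial equations in the completed local ring at $o$ can be approximated, modulo any power of the maximal ideal, by a solution in the henselization. Fix a sector about $s$ whose directions are relatively compact in the interior of $\sigma$. For every $N$ we obtain an algebraic map $F'$, defined far out in this sector and with values in $\MB$, such that
\begin{equation}\label{eq:artin}
 |F'-F|\leq e^{-Nt}.
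\end{equation}

Choose a coordinate projection $\pi:\C^l\to\C^n$ and a tuple $P$ of $l-n$ of the $P_i$. Multiply the Jacobian of $(\pi,P)$ at $F(x)$ by the Jacobian of $\pi\circ F$ with respect to $\log x$. These finitely many functions are meromorphic at $o$, with poles only on the toric boundary. They have no common zero off this boundary, because $F$ is an open embedding into the smooth locus. By the Nullstellensatz, at each point of the sector one of them has modulus at least $e^{-O(t)}$.

All derivatives of the maps involved are $e^{O(t)}$. Apply the inverse function theorem to $(\pi,P)$ and to $\pi\circ F$. It gives a constant $c$ such that every point of $\MB$ at distance $r\leq e^{-ct}$ from $F(x)$ equals $F(x')$, with $|\log(x'/x)|\leq e^{ct}r$. Now take $N=c+1$ in~\eqref{eq:artin}. Then $F^{-1}F'(x)=x\,(1+O(e^{-t}))$, and by Cauchy's estimates $F'$ is a toric chart on a smaller sector.
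\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\noindent\emph{The fan.}
By Lemma~\ref{lem:structure}(1), the linear parts of the changes of coordinates $y$ give the open cone over $S^\circ$ an atlas with transition maps in $\GL_n(\Z)$. We can therefore speak of rational polyhedral cones in it. Cover $S_0$ by the interiors of finitely many thin rational cones of dimension $n$.

Their union is the support of a finite fan $\F$. To see this, add the cones one at a time. The new cone and the cones which it meets lie in one chart; cut them by all their facet hyperplanes, and extend the subdivision to the remaining cones by star subdivisions. After a further subdivision~\cite{KKMS}, $\F$ is unimodular. By Lemma~\ref{lem:chart} and compactness, we can choose the initial cones so thin that each $\sigma\in\F$, together with all cones meeting it outside the origin, lies in the cone of one algebraic toric chart. Let $U\subset S^\circ$ be the interior of the set of directions of $\F$.

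\smallskip\noindent\emph{Attaching the boundary.}
For each nonzero $\sigma\in\F$, glue the set $W_\sigma$ of~\eqref{eq:W} to $\MB'$ along such a chart. The result does not depend on the chart. Indeed, near $\sigma$ the transition between two toric charts is a monomial transformation in $\GL_n(\Z)$, followed by multiplication by a holomorphic $(\C^*)^n$-valued function which converges to a point of $(\C^*)^n$ as $t\to\infty$. This function extends over the toric boundary by Riemann's theorem.

We identify the pieces for different cones along the pieces for their common faces. The cocycle condition holds because it holds on the dense subset $\MB'$. We obtain a complex manifold $\Mod_\F=\MB'\cup D_\F$, where $D_\F$ is a simple normal crossing divisor. Its open strata are the torus orbits $O_\tau$ for the nonzero cones $\tau\in\F$.

This manifold is Hausdorff. Boundary points are separated from points of $\MB'$ by the function $t$. If two cones meet only at the origin, their boundary points have neighborhoods lying over disjoint sectors. Otherwise both cones lie in one chart, and we use that toric varieties are separated.

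\smallskip\noindent\emph{Algebraicity.}
Let $\sigma$ be a maximal cone, so that $W_\sigma\subset\C^n$, and let $F$ be its chart. The field generated by $\C(x)$ and $F^*\C(\MB)$ is a finite extension of $\C(x)$, and it consists of meromorphic functions on $W_\sigma$. Let $Y\to\C^n$ be the normalization in this field. Integral elements are holomorphic on $W_\sigma$, so they define a section $W_\sigma\to Y$. As $Y$ is normal, this section identifies $W_\sigma$ with a connected component of its preimage. In particular, the boundary divisor of $W_\sigma$ is a connected component of the preimage of $\{x_1\cdots x_n=0\}$.

Now $F$ is a rational map $Y\dashrightarrow\MB'$, regular and \'etale on $W_\sigma\cap(\C^*)^n$. Remove from $Y$ the other connected components of the preimage of $\{x_1\cdots x_n=0\}$. Remove also the closure of the set of points over $(\C^*)^n$ at which $F$ is not regular and \'etale. What remains is a Zariski open set $Y_\sigma\supset W_\sigma$, with a local biholomorphism $Y_\sigma\to\Mod_\F$ which is algebraic over $\MB'$.

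Put $Y'=\MB'\sqcup\bigsqcup_\sigma Y_\sigma$. The relation $Y'\times_{\Mod_\F}Y'$ is closed in $Y'\times Y'$. It is the closure of its part over $\MB'$, which is algebraic. So it is a closed algebraic \'etale equivalence relation, and $\Mod_\F$ is a separated algebraic space of finite type, containing $\MB'$ as an open subspace.

Such a space is open in a proper one~\cite{CLO}. After a blow-up we may assume that the complement is a divisor. There is then a log resolution which is an isomorphism over the locus where the space is smooth and the boundary has simple normal crossings~\cite[Theorem~10.45]{Kol}. We obtain a compactification $\tMB$ containing $\Mod_\F$ as an open subset.

\smallskip\noindent\emph{The square.}
Let $s\in U$, and let $\tau\in\F$ be the cone containing $s$ in its relative interior. The cones containing $\tau$ cover a neighborhood of $s$. So the closure $Z_\tau$ of $O_\tau$ in $\Mod_\F$ is a complete toric variety. It is therefore a closed stratum of $D$, and the strata contained in it are precisely the $Z_{\tau'}$ with $\tau'\supset\tau$. In each cone, write a direction as a convex combination of the primitive generators and take the coefficients as barycentric coordinates. This defines $\iota:U\to|\N|$. It maps the open star of $\tau$ in $\F$ homeomorphically onto its open star in $\N$, so it is an open embedding.

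Assertion (ii) holds in $W_\sigma$ for any maximal cone $\sigma\supset\tau$, with $y$ chosen so that $\sigma$ is the positive orthant. On compact subsets of $W_\sigma$ we have
\begin{equation}\label{eq:compare}
 \ell_j=-\log|x_j|+O(1)=y_j+O(1)\qquad(j=1,\dots,n),
\end{equation}
and the remaining $\ell_j$ are bounded. Hence~\eqref{eq:strict} holds for divergent sequences which stay in a compact subset of one such $W_\sigma$.

It remains to see that either side of~\eqref{eq:strict} forces every subsequence to have a further subsequence of this kind. Suppose that $h(m_k)\to s$. Then $m_k=F(x_k)$ for large $k$, in a chart containing the star of $\tau$. Along a subsequence, $-\log|x_k|$ lies in one maximal cone $\sigma\supset\tau$. So $x_k$ lies in the closed unit polydisk of $U_\sigma$ and accumulates only on the toric boundary, as required. Suppose instead that $\phi(m_k)\to\iota(s)$. Then $\ell_j(m_k)\to\infty$ for all vertices $j$ of $\tau$, so $m_k$ accumulates only on $Z_\tau$. This compact set is covered by the $W_\sigma$ with $\sigma\supset\tau$. Thus (i) holds.

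If $n=2$, take $S_0=S$. Then $\Mod_\F$ is already compact, $D$ is a cycle of rational curves, and $\iota$ is onto. A smooth proper algebraic space of dimension two is projective. This completes the proof. \qed

\section{Discussion of arbitrary compactifications and of the singular fibers}\label{sec:discussion}

From now on $\tMB$ is any compactification. A fiber over $B^\circ$ is a compact subvariety of the quasi-projective variety $\MD$. Its fundamental class is therefore nonzero in $H_n(\MD,\Q)$, and hence in $H_n(\MB',\Q)$.

\begin{lem}\label{lem:crossing}
Suppose that all fibers over a sector about $s\in S^\circ$ lie in a coordinate polydisk in which $D=\{z_1\cdots z_k=0\}$. Then $k=n$. Over a smaller sector about $s$, and for a suitable choice of $(y,\vartheta)$,
$$
 -\log z_j=y_j+i\vartheta_j+O(t^{-\infty}).
$$
\end{lem}

\begin{proof}
The complement of $D$ in the polydisk is homotopy equivalent to $(S^1)^k$. As the class of the fiber is nonzero, $k=n$ and the winding vectors $m_j\in\Z^n$ of the $z_j$ on the fiber are linearly independent.

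Take a toric chart and a cone $\sigma$ as in~\eqref{eq:W}, with $s$ in its interior. The bounded function $z_j$ extends to $W_\sigma$. Its divisor is supported on the toric boundary, with multiplicities given by winding numbers. So $z_j=x^{m_j}u_j$ with $u_j$ a unit, and $u_j=c_j+O(e^{-ct})$ near $s$, with $c_j\neq0$.

Since the matrix $(m_j)$ is invertible over $\Q$, we may absorb the factors $u_j/c_j$ into the toric chart. The monomial map $x\mapsto(x^{m_j})$ is then injective on a set $\T(\Lambda_R)$. Hence $(m_j)\in\GL_n(\Z)$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
A projective embedding of $\tMB$ is given, as a rational map, by regular functions $f_0,\dots,f_l$ on $\MB$. By Lemma~\ref{lem:structure}(3), in a toric chart about $s$ each $f_i$ is a monomial times a series with exponents in $\Lambda^\vee$. Distinct exponents have distinct pairings with $s$. So each nonzero $f_i$ has one term which dominates the sum of all the others exponentially, on a sector about $s$. Among these leading terms, any two are proportional or one dominates the other. Hence the fibers converge to a single point, which lies on $D$. By Lemma~\ref{lem:crossing}, $n$ components meet there, and the fibers are $C^1$-close, in the coordinates $\log z$, to tori $\{|z_j|=\mathrm{const}\}$.
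\end{proof}

The obstruction behind Theorem~\ref{thm:sharp} is the following. Strict commutativity would force the discriminant to be piecewise linear in the coordinates $y$, and Abel's theorem shows that it is not. The first step below is a topological counterpart of the result of Nicaise, Xu and Yu~\cite{NXY} that a non-archimedean SYZ fibration is smooth in codimension one.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\Delta\subset B$ be the set of singular spectral curves. The bundle $K_C^r$ is very ample and $K_C^{r-1}$ has no base points. So the pairs $(\Sigma,p)$, with $p$ a singular point of $\Sigma$, form an affine bundle over $T^*C$. Let $\Delta'$ be the open subset where $p$ is the only singular point and is a node or an ordinary cusp.

Both types occur. Fix $c\in C$ and a section $a_{r-2}$ of $K_C^{r-2}$ not vanishing at $c$, and consider
$$
 \lambda^r+a_{r-2}\lambda^2+a_r=0,\qquad a_r\in H^0(K_C^r(-kc)),\quad k=2,3,
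$$
omitting the middle term if $r=2$. Since the genus is at least four, $K_C^r(-kc)$ has no base points. By Bertini's theorem a general such curve has exactly one singular point, a node for $k=2$ and a cusp for $k=3$.

Thus $\Delta'$ is smooth and irreducible, and the one-nodal curves are dense in $\Delta$. The $\delta$-invariant is constant on $\Delta'$, so the normalizations $\widetilde\Sigma$ form a smooth family~\cite{Tei}. They are connected, because this is so for the cuspidal members, and they have positive genus. The two preimages $p_\pm$ of $p$ coincide exactly for the cuspidal members.

We recall the local picture at a one-nodal curve. There $\Delta$ is a smooth hypersurface, whose tangent space is the space of holomorphic $1$-forms on $\widetilde\Sigma$. The vanishing cycle $\nu$ is nonzero in homology, since $\widetilde\Sigma$ is connected. The period $Z_\nu$ is a local equation of $\Delta$, and by the Picard--Lefschetz formula
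\begin{equation}\label{eq:PL}
 Z_\gamma=\pm\frac{\langle\gamma,\nu\rangle}{2\pi i}\,Z_\nu\log Z_\nu+\text{(holomorphic)}.
\end{equation}
Assume that $U$ contains a direction of $\Delta$. Then it contains one-nodal directions, and these form a manifold of real dimension $n-3$.

\smallskip\noindent\emph{Step 1. The map $\iota$ sends the directions of $\Delta$ into the $(n-3)$-skeleton of $\N$.}
By density it suffices to treat a one-nodal direction $s$. Suppose that $\iota(s)$ is interior to a simplex of dimension at least $n-2$. The corresponding closed stratum $Z$ is a point or a curve. If it is a curve, it meets a further component of $D$, because $|\N|$ has dimension $n-1$ at $\iota(s)$. Let $T$ be the complement of $D$ in a regular neighborhood of $Z$. It is homotopy equivalent to a principal $(S^1)^{n-1}$-bundle over a connected graph. So $T$ is aspherical, and $\pi_1(T)=\Z^{n-1}\times\Phi$ with $\Phi$ free.

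By~\eqref{eq:strict}, all fibers over points near $s$ lie in $T$. The fundamental group $\Z^n$ of a smooth such fiber injects into $\pi_1(T)$. Otherwise the inclusion would factor, up to homotopy, through a torus of smaller dimension, and the class of the fiber would vanish. The projection of $\Z^n$ to $\Phi$ is therefore infinite cyclic.

The monodromy along a small loop around $\Delta$ acts on $\Z^n$ as conjugation by an element of $\pi_1(T)$. An element of a free group which normalizes an infinite cyclic subgroup centralizes it. So the monodromy is trivial, which contradicts $\nu\neq0$.

\smallskip\noindent\emph{Step 2. A period is constant along $\Delta$.}
By Step 1 and invariance of domain, $\iota$ maps some open set $V$ of one-nodal directions onto an open subset of the interior of an $(n-3)$-simplex $\tau$. This simplex is a face of an $(n-1)$-simplex $\sigma$. Number the vertices of $\sigma$ so that the last two are not in $\tau$. Let $O\subset\iota(U)$ be the intersection of the interior of $\sigma$ with a small ball centered at a point of $\iota(V)$.

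By Step 1 we have $\iota^{-1}(O)\subset S^\circ$. By~\eqref{eq:strict}, Lemma~\ref{lem:crossing} applies at each point of this set. In view of~\eqref{eq:periods}, there is a flat basis $\gamma_1,\dots,\gamma_n$ of $H_1(\Sigma,\R)$ over $\iota^{-1}(O)$ such that
$$
 \iota=[\Re Z_{\gamma_1}:\dots:\Re Z_{\gamma_n}]
$$
in homogeneous barycentric coordinates.

Approach a point of $\tau$ along a segment in $O$, representing directions by unit vectors of $B$. The function $\Re Z_\nu$ is a linear combination of the $\Re Z_{\gamma_j}$. Along the segment it therefore vanishes identically or at most once, so $\arg Z_\nu$ stays bounded. By~\eqref{eq:PL}, $Z_{\gamma_j}$ converges to the period over the image $\bar\gamma_j$ of $\gamma_j$ in the homology of the nodal curve. Hence
$$
 \Re Z_{\bar\gamma_{n-1}}=\Re Z_{\bar\gamma_n}=0
$$
on an open subset of $\Delta$. The kernel of $\gamma\mapsto\bar\gamma$ is $\R\nu$, so one of these two classes, say $\bar\gamma$, is nonzero. The holomorphic function $Z_{\bar\gamma}$ has zero real part, so it is locally constant. Differentiating it along $\Delta$ gives
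\begin{equation}\label{eq:abel}
 \int_{\bar\gamma}\alpha=0\qquad\text{for all }\alpha\in H^0(\widetilde\Sigma,K_{\widetilde\Sigma}).
\end{equation}

\smallskip\noindent\emph{Step 3. The contradiction.}
The nodal part of $\Delta'$ is connected. We can thus continue~\eqref{eq:abel} analytically along a path in it which ends at a cuspidal curve. Near the end of the path write $\bar\gamma=\gamma'+k\beta$, where $\gamma'\in H_1(\widetilde\Sigma,\R)$, $k\in\R$, and $\beta$ is a short arc from $p_-$ to $p_+$. In the limit the arc shrinks to a point. So all holomorphic forms on the limiting curve have period zero over the real class $\gamma'$, and therefore $\gamma'=0$. Hence $k\neq0$ and $\int_\beta\alpha=0$ for all $\alpha$. By Abel's theorem the distinct points $p_+$ and $p_-$ are linearly equivalent. This is impossible on a curve of positive genus.
\end{proof}

Together, Theorems~\ref{thm:main} and~\ref{thm:sharp} characterize the discriminant for $\GL_r$ in genus at least four. A spectral curve is smooth if and only if, for some compactification of the character variety, the Geometric $P=W$ square commutes strictly near its direction.

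\end{document}
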